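# Range Expansion with Weak Selection: Rigorous Bounds on the Phase Boundary of a Two-Species Eden Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a growing colony, irreversible deleterious mutations can drive the wild type from the front. Kuhr, Leisner and Frey located this transition numerically in a two-species Eden model. Their data suggest that the critical mutation probability vanishes in a cusp, $p_c\sim(1-b)^\mu$ with $\mu\approx1.41$, as the mutant birth rate $b$ tends to one. We prove bounds on both sides of this line for the bond version of the model. A single wild-type founder has infinitely many wild-type descendants with positive probability if $p\le(1-b)^{2+\varepsilon}$ and $b$ is close to one. More generally, a fluctuation exponent $\chi$ for ordinary Eden growth gives survival up to $(1-b)^{1/(1-\chi)+\varepsilon}$, so the Kardar–Parisi–Zhang value $\chi=1/3$ would give $\mu\le3/2$. Conversely, for almost every orientation of a straight front, the wild type is lost once $p\ge(1-b)^{8/7-\varepsilon}$. Using the recently announced strict convexity of the Eden shape, we also prove the cusp, $p_c=o(1-b)$, for circular colonies, all straight fronts and periodic strips.

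## 1. Introduction

A microbial colony reproduces mainly at its rim. Few lineages stay in contact with empty territory, and chance decides which ones do [1]. A slower mutant can therefore persist for a long time, and recurrent mutation can eliminate a fitter wild type [2]. How much mutation a small selective advantage can offset depends on the fluctuations of the front.

Kuhr, Leisner and Frey [3] studied this question in an Eden model where wild types mutate with probability $p$ and mutants reproduce at relative rate $b$. Their simulations show an active phase, in which the wild type persists, and an inactive phase, in which a strip of width $L$ loses it in a time of order $\ln L$. The critical exponents differ from those of directed percolation. They fitted the phase boundary by $p_c\propto(1-b)^\mu$ with $\mu=1.41\pm0.03$. For comparison, well-mixed populations have $\mu=1$ and flat fronts have $\mu=2$ [2, 4]. The transition has since been studied in experiments [5] and by field theory [6].

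The bond version of this model is known in probability theory as *first-passage percolation in a hostile environment*. Sidoravicius and Stauffer [7] proved that for each $b<1$ the wild type can survive when $p$ is below some $p_0(b)>0$. Finn and Stauffer [8] proved survival for small $b$ whenever the mutation-free sites percolate. These papers also note extinction for $b\ge1$, and for fixed $p$ when $b$ is close to one. Both phases are thus known to exist. To our knowledge, neither a power-law lower bound on the boundary near $b=1$ nor its cusp has been proved. We supply both.

Section 2 defines the model and lists the results we use. Section 3 gives a scaling picture and states the theorems, which are proved in Section 4. Section 5 compares the methods with earlier work and describes what remains open.

## 2. The Eden Model as a First-Passage Process

Each site of $\mathbb Z^2$ is vacant, wild or mutant. An occupied site places an offspring on each vacant neighbor at rate $1$ if it is wild, and at rate $b<1$ if it is mutant. Offspring of wild types mutate with probability $p$. There is no death or back-mutation. This is version B in the classification of [9]. The simulations in [3] use version C, where the rate is assigned per individual; our proofs concern version B. We measure selection by
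$$s=1/b-1,$$
so that $s\sim1-b$ near neutrality.

To construct the process, give each bond an independent exponential weight $t_e$ of mean one, and *mark* each site independently with probability $p$. A wild type crosses $e$ in time $t_e$, and a mutant in time $(1+s)t_e$. The first neighbor to reach a site is its parent. The site is wild exactly when it is unmarked and its parent is wild. Ties have probability zero. The *lineage* of a site is its path of ancestors.

Let $\tau(y)$ be the occupation time of $y$, and let $T(x,y)$ be the least total weight of a path from $x$ to $y$. For all $x,y$,
$$\tau(y)\le\tau(x)+(1+s)T(x,y).\tag{1}$$
If $x$ is an ancestor of $y$, then $\tau(y)-\tau(x)\ge T(x,y)$. If this ancestor is a mutant, the lower bound improves to $(1+s)T(x,y)$.

We use the following facts about $T$, writing $|\cdot|$ for Euclidean length.

**Shape.** There is a norm $N$ with $T(0,x)=N(x)+o(|x|)$ almost surely [10]. A recent preprint [11] proves that its unit ball is strictly convex. We use that result only in Theorem 2(a).

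**Fluctuations.** We call $\chi\in[1/3,1/2]$ a *fluctuation bound* if, for every $\varepsilon>0$ and all large $r$,
$$\mathbb E\exp\big(|T(0,x)-N(x)|/r^{\chi+\varepsilon}\big)\le2\qquad\text{for }|x|\le r.\tag{2}$$
The value $\chi=1/2$ is a fluctuation bound. Indeed, $T-\mathbb ET$ has exponential tails on the scale $|x|^{1/2}$ [12], and $|\mathbb ET-N|\le C|x|^{1/2}\ln|x|$ for large $|x|$ [13]. Kardar–Parisi–Zhang (KPZ) scaling [14] predicts that $\chi=1/3$ is one as well.

**Path lengths.** A sum of $n$ weights is at most $t$ with probability at most $t^n/n!$. Counting paths gives
$$\mathbb P(\text{some self-avoiding $n$-bond path from $x$ has weight}\le n/20)\le(\mathrm e/5)^n.\tag{3}$$

A *supporting pair* $(j,u)$ consists of a linear function $j\le N$ and a vector $u$ with $j(u)=N(u)=1$. One may think of $j$ as height and of $u$ as the growth direction. We put
$$\Lambda(v)=N(v)-j(v)\ge0,\qquad d(v)=\operatorname{dist}(v,\mathbb Ru).$$
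The pair is *curved* if, for some $c_0>0$,
$$\Lambda(v)\ge c_0\,d(v)^2/|v|\qquad\text{for all }v\ne0.\tag{4}$$

Almost every orientation of $j$ is curved. By Alexandrov's theorem, the dual norm $N^*$ has a second-order expansion in almost every direction. There, with $u$ its gradient, $N^*(j+f)\le1+f(u)+C|f|^2$ for all linear $f$. When $f(u)=0$ this gives $\Lambda(v)\ge f(v)-C|f|^2N(v)$, and optimizing over $f$ gives (4).

## 3. Phenomenology and Phase Diagram

### 3.1 Phenomenology

The following picture is heuristic and is not used in the proofs. Over a distance $\ell$, a mutant lineage loses a time $s\ell$, while front fluctuations can give it a lead of order $\ell^\chi$. Selection therefore acts only beyond $\ell_s=s^{-1/(1-\chi)}$. A wild lineage mutates after a distance of order $1/p$. Balancing the two lengths suggests $p_c\approx s^{1/(1-\chi)}$, which is $s^{3/2}$ under KPZ scaling.

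Theorem 1 below establishes the survival half of this prediction. The main difficulty is that the model is not monotone [8]: a wild type that runs ahead can produce mutants that block other wild types.

### 3.2 Phase Diagram

We consider three initial conditions, all consisting of wild types.

- The *point* geometry starts from the origin alone. Here $P_s$ denotes the probability that infinitely many wild types are born.
- A *straight front* starts from the half-plane $\{j\le0\}$, where $(j,u)$ is a supporting pair.
- The *strip* is a straight front along a lattice axis, with transverse period $L$. This is the geometry of [3].

**Theorem 1 (active phase).** *Let $\chi$ be a fluctuation bound and let $\mu>1/(1-\chi)$. For all sufficiently small $s>0$ and all $p\le s^\mu$, we have $P_s>0$. In particular, this holds unconditionally for every $\mu>2$.*

Let $H(y)=N(y)$ in the point geometry and $H(y)=j(y)$ otherwise. We call $(s,p)$ *inactive* if
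$$\mathbb P(y\text{ is wild})\le C\mathrm e^{-cH(y)}\qquad\text{for all }y.\tag{5}$$
The constants may depend on $s$ and $p$. In the strip we require (5) for all large $L$, with constants independent of $L$.

**Theorem 2 (inactive phase).**

*(a) For every $\kappa>0$ and all sufficiently small $s>0$, every $p\ge\kappa s$ is inactive in all three geometries.*

*(b) Let $\chi$ be a fluctuation bound and let $\mu<4/(3+\chi)$. For a straight front with a curved supporting pair and all sufficiently small $s>0$, every $p\ge s^\mu$ is inactive. In particular, this holds unconditionally for every $\mu<8/7$ and almost every orientation. It also holds in the strip if the axis pair is curved, and in the point geometry if all pairs are curved with a common $c_0$.*

Inactivity implies $P_s=0$ and a vanishing stationary wild-type density. We show below that it also gives a mean fixation time of order $\ln L$ in the strip, which is the criterion used in [3].

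Uniqueness of the transition is not known, so we define $p_-=\inf\{p:P_s=0\}$ and $p_+=\sup\{p:P_s>0\}$. The theorems give
$$(1-b)^{2+o(1)}\le p_-(b)\le p_+(b)=o(1-b)\qquad(b\to1).\tag{6}$$
If the shape is uniformly curved, any exponent $\mu$ describing $p_-$ or $p_+$ obeys
$$\frac4{3+\chi}\le\mu\le\frac1{1-\chi}.\tag{7}$$
The right inequality needs no curvature assumption. With the proved value $\chi=1/2$, the range is $[8/7,2]$. With the KPZ value it is $[6/5,3/2]$, which contains the fitted $1.41$ and excludes both the well-mixed and the flat-front exponent.

## 4. Behavior near the Neutral Point

### 4.1 Inactive Phase

A lineage that keeps up with the front must stay in a thin corridor. The corridor contains so few bonds that selection can be switched off inside it at a small cost in probability. Without selection, the lineage has no way to avoid marks.

**Proposition 3.** *Fix $\varepsilon\in(0,1/10)$. Let $s\le1/2$, let $\ell$ be sufficiently large in terms of $\varepsilon$, and let $\theta\in[1/\ell,1]$ and $\psi>0$ satisfy*
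$$d(v)\le\theta|v|+\Lambda(v)/\psi\ \text{ for all }v,\qquad s+\ell^{\chi-1+2\varepsilon}\le\theta\psi.\tag{8}$$
*In the point geometry, assume (8) for all supporting pairs. Then $(s,p)$ is inactive whenever $p\ge C_1(1/\ell+s^2\theta\ell)$, where $C_1$ is an absolute constant.*

*Proof.* Fix $y$ with $H=H(y)$ large. In the point geometry, take a supporting pair with $u=y/H$. In every geometry the initial set lies in $\{j\le0\}$ and comes within bounded distance of $y-Hu$. We call an event *negligible* if its probability is exponentially small in $H$, at a rate that may depend on the parameters. The constants $c,C$ displayed below are absolute.

*Step 1: arrival time.* Choose $m$ large in terms of $s$. For $m\le|v|\le2m$, the passage time from $0$ to $v$ within a sufficiently large fixed box has mean at most $(1+s/4)N(v)$. Concatenate such passages along the segment from $y-Hu$ to $y$. They have finite range of dependence and exponential tails, so their sum is at most $(1+s/2)H$ outside a negligible event. By (1),
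$$\tau(y)\le(1+2s)H.\tag{9}$$
By (3), we may also assume that the lineage of $y$ has at most $60H$ bonds.

*Step 2: transverse displacement.* Follow the lineage backwards from $x_0=y$. Let $x_{m+1}$ be the first ancestor at distance at least $\ell$ from $x_m$, or the initial ancestor if there is none. This cuts the lineage into $n$ pieces, with $cH/\ell\le n\le CH/\ell$. On piece $m$, choose a site $w_m$ maximizing $d(x_m-w_m)$.

There are at most $(C\ell^2)^{2n}$ sequences $x_0,w_0,x_1,\dots,x_n$. Fix one, and consider the event that consecutive points are joined by bond-disjoint paths of total weight less than
$$\sum_m\big[N(x_m-w_m)+N(w_m-x_{m+1})\big]-n\ell^{\chi+2\varepsilon}.$$
By the van den Berg–Kesten inequality [15, 10], its probability is at most that of the same inequality for a sum of $2n$ independent passage times. By (2) with $r=3\ell$, this is at most $4^n\exp(-n\ell^\varepsilon/3)$. For large $\ell$, the union over all sequences and all $n\ge cH/\ell$ is negligible.

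Outside that event, we use $N=j+\Lambda$, $j(x_0-x_n)\ge H$ and (9) to obtain
$$\sum_m\Lambda(x_m-w_m)\le2sH+n\ell^{\chi+2\varepsilon}\le C\theta\psi H.$$
Then (8) gives $\sum_md(x_m-w_m)\le C\theta H$.

*Step 3: counting corridors.* Tile the plane by rectangles of length $\ell$ along $u$ and width $\theta\ell$. Piece $m$ meets at most $C[1+d(x_m-w_m)/(\theta\ell)]$ tiles. The lineage therefore lies in a connected union of at most $CH/\ell$ tiles containing $y$. There are at most $\mathrm e^{CH/\ell}$ such unions, and the bond set $U$ of each satisfies $|U|\le C\theta\ell H$.

*Step 4: removing selection.* Fix $U$, and let $E_U$ be the event that $y$ is wild and its lineage lies in $U$. Let $\mathbb Q$ be the law of the process in which both types cross the bonds of $U$ in time $t_e$.

Under $\mathbb Q$, a lineage contained in $U$ must be the path of least weight in $U$ from the initial set to $y$. That path is independent of the marks and has at least $cH$ non-initial sites. Hence $\mathbb Q(E_U)\le\mathrm e^{-cpH}$.

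Generate either process by drawing the crossing time $t$ of a bond when its first endpoint becomes occupied. The density $Z=d\mathbb P/d\mathbb Q$ then has one factor $b\mathrm e^{(1-b)t}$ for each bond of $U$ first reached by a mutant. Given the past, each factor has second moment $b^2/(2b-1)=1/(1-s^2)$ under $\mathbb Q$. Thus $\mathbb E_{\mathbb Q}Z^2\le(1-s^2)^{-|U|}$, and the Cauchy–Schwarz inequality gives
$$\sum_U\mathbb P(E_U)\le\exp\big[H\,(C/\ell+Cs^2\theta\ell-cp/2)\big].$$
This proves (5) for large $C_1$.

In the strip, lift the lineage to the plane for the counting and project $U$ back. Each passage in Steps 1 and 2 lies in a region of bounded size, which embeds in the strip when $L$ is large. The same estimates therefore apply. ∎

*Proof of Theorem 2.* (a) Fix $\theta\in(0,1]$. By strict convexity, $\Lambda$ vanishes only on the ray through $u$. Compactness gives $\psi>0$, uniform over supporting pairs, such that $\Lambda(v)\ge\psi|v|$ whenever $d(v)\ge\theta|v|$. This is the first condition in (8). With $\ell=1/(s\sqrt\theta)$, the second holds for small $s$. The threshold in Proposition 3 is then $2C_1s\sqrt\theta$, and $\theta$ was arbitrary.

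(b) By (4), the first condition in (8) holds for every $\theta$, with $\psi=c_0\theta$. Choose
$$\ell=s^{-4/(3+\chi+4\varepsilon)},\qquad\theta=\ell^{-(1-\chi)/2+2\varepsilon}.$$
Then $\theta\psi=c_0\ell^{\chi-1+4\varepsilon}$, and $s\le\ell^{\chi-1}$ because $\chi\ge1/3$. So (8) holds for small $s$. Since $s^2\theta\ell^2=1$, the threshold is $2C_1/\ell$. This is below $s^\mu$ if $\varepsilon$ and then $s$ are small enough. ∎

Without [11], the choice $\theta=1$ still gives inactivity for $p\ge2C_1s$ in every geometry.

We finally consider the fixation time in the strip, the first time when no wild type has a vacant neighbor. By (5), a wild type appears above row $h$ with probability at most $CL\mathrm e^{-ch}$. Applying (1) along each column shows that rows $1,\dots,h+1$ are filled by time $Ch$, up to a probability of the same form. The mean fixation time is therefore $O(\ln L)$. Conversely, a site in row 1 stays vacant for at least the smallest of its four bond weights. These minima are independent for alternate sites, and their maximum has mean at least $c\ln L$.

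### 4.2 Active Phase

We now work in the point geometry. We show that the colony advances faster than mutants alone could. The argument follows arrival times rather than a chosen wild lineage, so it does not matter if one lineage is displaced by a better one.

**Coordinates.** We first find a direction in which wild types can move sideways cheaply. No assumption on the limit shape is needed.

**Lemma 4.** *There are absolute constants $0<\lambda<1/10$ and $0<\eta\le10^{-4}\lambda$ with the following property. For every $s\in(0,1]$ there are linear coordinates $(i,j)$ with $j\le N$ such that, for $\|v\|=\max(|i(v)|,|j(v)|)$ and $\Lambda=N-j$,*
$$\|v\|\le N(v)+\Lambda(v)/s,\tag{10}$$
$$\Lambda(v)/s\le\eta\,j(v)\quad\text{whenever }|i(v)|\le2\lambda j(v).\tag{11}$$
*Moreover, $c|v|\le\|v\|\le C|v|/s$.*

*Proof.* For a linear function $f$ with $N^*(f)=1$, let $I(f)=\{v:f(v)=1,\ N(v)\le1+s\}$. Let $A>0$ be the maximum of $|\det(v_0,v_1)|$ over all such $f$ and all $v_0,v_1\in I(f)$. Fix a maximizing pair.

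The convex function $t\mapsto N((1-t)v_0+tv_1)$ takes values in $[1,1+s]$ on $[0,1]$. Its slopes on $[1/4,3/4]$ therefore lie in $[-4s,4s]$. Divide this interval into $m\ge4$ equal parts. On one part the slope varies by at most $8s/m$.

Let $v_\pm$ be the vectors at the ends of that part, and let $j$ support $N$ at their midpoint. Then $\Lambda(v_\pm)\le2s/m^2$ and $j(v_\pm)\in[1/2,2]$. The vectors $u_\pm=v_\pm/j(v_\pm)$ satisfy
$$\Lambda(u_\pm)\le4s/m^2,\qquad|\det(u_+,u_-)|\ge A/(8m).$$
Put $u=(u_++u_-)/2$ and $i(v)=\det(u,v)/(2A)$. The numbers $i(u_\pm)$ have opposite signs and modulus at least $1/(32m)$. Convexity gives (11) with $\eta=4/m^2$ and $\lambda=1/(64m)$. Fix $m$ so large that $\eta\le10^{-4}\lambda$.

For (10), suppose $N(v)+\Lambda(v)/s\le1$. Then $|j(v)|\le1$. The vector $v'=[v+(2-j(v))u]/2$ has $j(v')=1$ and $\Lambda(v')\le s(1+3\eta)/2\le s$. Thus $u,v'\in I(j)$, and $|i(v)|=|\det(u,v')|/A\le1$.

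Finally, $\|v\|\le C|v|/s$ follows from (10). The bound $|v|\le C\|v\|$ holds because $A$ and $|u|$ are bounded, $j\le N$ and $j(u)=1$. ∎

Let $e_\pm$ have coordinates $(i,j)=(\pm\lambda,1)$, and let $B(x,r)$ denote a ball for $\|\cdot\|$. Define the *lag*
$$g(y)=\big(\tau(y)-j(y)\big)/s.$$

**Scales.** Choose $\delta\in(0,1/100)$ with $(1+26\delta)/(1-\chi-3\delta)\le\mu$, and set
$$\ell=s^{-1/(1-\chi-3\delta)},\qquad r_0=\ell,\qquad r_{k+1}=r_k\lceil r_k^{3\delta}\rceil.$$
Then $p\le\ell^{-1-26\delta}$. Below, $o(\cdot)$ and $O(\cdot)$ refer to $s\to0$, uniformly in $k$, and $s$ is taken sufficiently small. A lattice step has norm $O(1/s)=o(\ell)$. Also $2^k=o(r_k^\varepsilon)$ for every $\varepsilon>0$.

For $\ell\le r\le R$, call a Euclidean disc $S$ of radius $R$ *$r$-regular* if:

1. $|T(x,y)-N(y-x)|\le s\ell^{-\delta}(r+|x-y|)$ for all sites $x,y\in S$;
2. every self-avoiding path starting in $S$ with $n$ bonds, $r\le n\le C_0R$, has weight greater than $n/20$.

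For a large constant $C_0$, the second condition makes longer paths irrelevant to the first. Regularity then depends only on bonds within distance $(C_0+2)R$ of the center. Since $s\ell^{-\delta}t\ge t^{\chi+2\delta}$ for $t\ge\ell$, equations (2) and (3) give
$$\mathbb P(S\text{ is not $r$-regular})\le CR^4\exp(-r^\delta).\tag{12}$$

Suppose $x$ is an ancestor of $y$, both lie in an $r$-regular disc, and $v=y-x$. Using (10) for the second line, we have
$$g(y)-g(x)\ge\begin{cases}\Lambda(v)/s-o(r+|v|)&\text{always},\\ \|v\|-o(r+|v|)&\text{if $x$ is a mutant}.\end{cases}\tag{13}$$

**Dead ends.** Put $a_k=(1+2^{-k})/8$ and $h_k=(4-2^{-k})\eta$. For $\zeta\in\mathbb R^2$, define
$$V_k(\zeta)=\min_{y\in\mathbb Z^2}\big[g(y)+a_k\|y-\zeta\|\big].$$
The minimum exists by the shape theorem, since $\tau\ge T(0,\cdot)$. We call a site $x$ a *$k$-dead end* if
$$V_k(x+r_ke)>g(x)+h_kr_k\qquad\text{for some }e\in\{e_+,e_-\}.$$
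The function $V_k$ is $a_k$-Lipschitz. Hence, if a minimizer for $V_k(\zeta)$ is not a $k$-dead end,
$$V_k(\zeta+r_ke_\pm)\le V_k(\zeta)+h_kr_k.\tag{14}$$

We will show that dead ends are rare, and that extinction forces one at every level. Let $Q_k(q)=B(q,r_k^{1+\delta})$, and let $S_k(q)$ be the Euclidean disc of radius $r_k^{1+\delta/2}$ about $q$.

**The lowest level.** Given a time $\sigma$, define a *primed* process that agrees with the true one up to $\sigma$ and ignores all marks afterwards. Its times and lags are $\tau'$ and $g'$. It also obeys (13).

**Lemma 5.** *We have $\tau'\le\tau$, and every primed mutant is a true mutant with the same occupation time. If $\tau'(z)<\tau(z)$, the primed lineage of $z$ contains a marked site that is vacant at time $\sigma$. The first such site $y$ has $\tau'(y)=\tau(y)$.*

*Proof.* We prove the first two claims together, taking births in order of time. The parent in a true birth is occupied no later in the primed process and is no slower there. So the child is also occupied no later.

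A primed mutant born after $\sigma$ has a primed mutant parent. By induction, that parent makes the same attempt at the same time in the true process. The target is still vacant there, by the first claim.

If $\tau'(z)<\tau(z)$, then $z$ and all its primed ancestors are primed wild. Suppose one of them is truly wild with $\tau=\tau'$. The next site on the lineage then has $\tau\le\tau'$, hence $\tau=\tau'$, and it is truly wild unless marked. This agreement holds up to time $\sigma$ and must fail before $z$, which proves the remaining claims. ∎

For $q\in\mathbb R^2$, let $\sigma$ be the first time a site of $B(q,7\ell)$ is occupied. Let $z_\pm$ be sites nearest to $q+\ell e_\pm$. Among the last $\lfloor\ell^{1+\delta}\rfloor$ sites of each of their primed lineages, keep those that lie in $Q_0(q)$ and are vacant at time $\sigma$. Call this set $\Gamma(q)$, and let $F_0(q)$ be the event that it contains a mark.

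If the boxes $Q_0(q_1),\dots,Q_0(q_n)$ are disjoint, then
$$\mathbb P\Big(\bigcap_mF_0(q_m)\ \Big|\ \text{all weights}\Big)\le(2p\ell^{1+\delta})^n\le\ell^{-24\delta n}.\tag{15}$$
To see this, reveal each mark when its site becomes occupied, and reveal the marks on $\Gamma(q_m)$ at the corresponding time $\sigma$. At that time $\Gamma(q_m)$ is determined by the weights and the marks already seen. None of its own marks has been revealed, because its sites are vacant and the boxes are disjoint.

**Lemma 6.** *Suppose $0\notin Q_0(q)$ and $S_0(q)$ lies in an $\ell$-regular disc. If there is a $0$-dead end $x$ with $\|x-q\|\le\eta\ell$, then $F_0(q)$ occurs.*

*Proof.* Let $e$ be a direction in which $x$ is a dead end, and let $z$ be the corresponding site $z_\pm$. Since $\|z-x-\ell e\|\le2\eta\ell$,
$$g(y)+\tfrac14\|y-z\|>g(x)+\tfrac52\eta\ell\qquad\text{for every }y.\tag{16}$$

First, every primed mutant $y\in B(z,2\ell)$ satisfies
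$$g'(y)>g(x)+\ell/2.\tag{17}$$
Indeed, $y$ has a primed ancestor $y_1$ with $4\ell\le\|y_1-z\|\le5\ell$. This ancestor is occupied after $\sigma$, so it is already a primed mutant. Lemma 5 and (16) give $g'(y_1)=g(y_1)>g(x)-5\ell/4$. By (13), $g'(y)\ge g'(y_1)+2\ell-o(\ell)$, which proves (17).

Next, let $\gamma$ be the path of least weight from $x$ to $z$. By regularity it has $O(\ell)$ bonds. By (11), $\Lambda(z-x)/s\le\eta(1+2\eta)\ell$. For $y\in\gamma$, we apply regularity to $T(x,y)+T(y,z)=T(x,z)$ and obtain
$$\frac{T(x,y)-j(y-x)}s\le2\eta\ell,\qquad\frac{\Lambda(z-y)}s\le2\eta\ell,\qquad N(z-y)\le\tfrac32\ell.$$
By (10), $\gamma\subset B(z,2\ell)$.

We claim that $\tau'(y)\le\tau(x)+T(x,y)$ along $\gamma$. This holds at $x$. Wherever it holds, $g'(y)\le g(x)+2\eta\ell$, so $y$ is primed wild by (17). The inequality then passes to the next site. At the end of $\gamma$, (16) gives
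$$g'(z)\le g(x)+2\eta\ell<g(z).$$

Let $y$ now be the marked site provided by Lemma 5. By (1), $\tau'(z)\le\tau(z)\le\sigma+O(\ell)$. The primed lineage from $y$ to $z$ therefore has weight $O(\ell)$, and hence $O(\ell)$ bonds. Since $g'(y)=g(y)$, equations (13) and (16) give
$$\Lambda(z-y)/s\le g'(z)-g(y)+o(\ell)\le\tfrac14\|y-z\|.$$
By (10), $\|y-z\|\le\frac43N(z-y)=O(\ell)$. Thus $y\in\Gamma(q)$. ∎

**Higher levels.** The colony can go around a single cluster of dead ends. A failure at the next level therefore requires two of them.

**Lemma 7.** *Let $x$ be a $(k+1)$-dead end. Suppose $B(x,2^{k+6}r_{k+1})$ avoids the origin and lies in an $r_k$-regular disc. Then $B(x,2^{k+5}r_{k+1})$ contains two $k$-dead ends at $\|\cdot\|$-distance greater than $D=3r_k^{1+\delta}$.*

*Proof.* Write $r,a,h,V$ for the quantities at level $k$. Put $R=r_{k+1}$ and $\rho=4r\lceil r^{2\delta}\rceil$. For small $s$,
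$$D\le\lambda\rho/64,\qquad\rho\le(h_{k+1}-h)R.$$
Choose $e\in\{e_+,e_-\}$ so that $z=x+Re$ satisfies $V_{k+1}(z)>g(x)+h_{k+1}R$. Let $e'$ be the other direction. Define
$$\mathcal Z=\{y:g(y)+a\|y-z\|\le g(x)+R\}.$$
Every $y\in\mathcal Z$ has $(a-a_{k+1})\|y-z\|<R$, so $\mathcal Z\subset B(x,2^{k+5}R)$. If $V(\zeta)+a\|\zeta-z\|\le g(x)+R$, all minimizers for $V(\zeta)$ lie in $\mathcal Z$.

Let $\mathcal D$ be the set of $k$-dead ends in $\mathcal Z$, and suppose its diameter is at most $D$. We will show
$$V(z)\le g(x)+hR+\rho.\tag{18}$$
Since $V_{k+1}\le V$, this contradicts the choice of $z$.

Walk along $\zeta_t=x+te$ for $t=0,r,\dots,R$. By (14), $V(\zeta_t)\le g(x)+ht$ up to and including the first step at which a minimizer is a dead end. If there is no such step before $R$, then (18) holds. Otherwise let $t_0<R$ be that step. Its dead-end minimizer lies in $\mathcal D$. Choosing $y_*$ to minimize $g$ on $\mathcal D$, we get
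$$g(y_*)+a\|y_*-\zeta_{t_0}\|\le g(x)+ht_0+aD.\tag{19}$$

By (13), $y_*$ has an ancestor $y_0$ with $\rho\le\|y_0-y_*\|\le2\rho$ and $g(y_0)\le g(y_*)+h\rho$. Consider the two routes
$$y_0+te\qquad\text{and}\qquad y_0+te+\min(t,\rho/4)(e'-e),\qquad t\ge0.$$
For $t\le\rho/4$, both stay at distance at least $3\rho/4$ from $y_*$. Afterwards the linear function $\varphi=i-i(e)j$ is constant on each route, and the two values differ by $\lambda\rho/2$. Since $|\varphi(v)|\le2\|v\|$, one route stays at distance at least $\lambda\rho/8$ from $y_*$. Call it $\xi_t$. Its $j$-coordinate also gives $\|\xi_t-y_*\|\ge t-2\rho$. Therefore
$$\|\xi_t-y_*\|\ge\lambda(t+\rho)/32,\qquad\|\xi_t-y_*-te\|\le3\rho.\tag{20}$$

We show by induction that
$$V(\xi_t)\le g(y_*)+h(t+\rho)\qquad\text{for }t=0,r,\dots,R-t_0.\tag{21}$$
It holds at $t=0$. If it holds at $t$, then (19), (20) and $h\rho+3a\rho+aD\le\rho$ give
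$$V(\xi_t)+a\|\xi_t-z\|\le g(x)+h(t_0+t)+a(R-t_0-t)+\rho.\tag{22}$$
The right side is at most $g(x)+R$, so the minimizers for $V(\xi_t)$ lie in $\mathcal Z$. On the other hand, each $y\in\mathcal D$ satisfies
$$g(y)+a\|y-\xi_t\|\ge g(y_*)+\tfrac18\big[\lambda(t+\rho)/32-D\big]\ge g(y_*)+\lambda(t+\rho)/512.$$
This exceeds the bound (21), because $h<4\eta<\lambda/512$. So no minimizer is a dead end, and (14) extends (21) to $t+r$. At $t=R-t_0$, inequality (22) implies (18). ∎

**Counting failures.** Let $G_k$ be the grid of spacing $\eta r_k$ in the coordinates $(i,j)$. Any ball of radius $2r_{k+1}^{1+\delta}+r_k$ contains at most $Cr_k^{8\delta+6\delta^2}\le r_k^{9\delta}$ points of $G_k$.

Let $k_*$ be the least integer with $(1+3\delta)^{k_*}\delta\ge2$. It does not depend on $s$. For $k\ge k_*$ we have $r_k^{\delta/2}\ge\ell\gg1/s$, so regularity of $S_k(q)$ depends only on bonds in $Q_k(q)$. Define an event $J_k(q)$ as follows:

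- for $k<k_*$, it is empty;
- for $k=k_*$, it says that $S_k(q)$ is not $\ell$-regular;
- for $k>k_*$, it says that $S_k(q)$ is not $r_{k-1}$-regular.

By (12), $\mathbb P(J_k(q))\le\frac12r_k^{-24\delta}$.

Let $F_{k+1}(q)$ be the union of $J_{k+1}(q)$ and all events $F_k(q')\cap F_k(q'')$, where $q',q''\in G_k$ and the boxes $Q_k(q'),Q_k(q'')$ are disjoint subsets of $Q_{k+1}(q)$.

**Lemma 8.** *We have $\mathbb P(F_k(q))\le r_k^{-24\delta}$. If $k\ge k_*$, $0\notin Q_k(q)$ and $B(q,\eta r_k)$ contains a $k$-dead end, then $F_k(q)$ occurs.*

*Proof.* We prove a stronger probability bound. For $n$ disjoint level-$k$ boxes, all $n$ events $F_k$ occur with probability at most $r_k^{-24\delta n}$, conditionally on the weights of the bonds not contained in one of the boxes. For $k=0$ this follows from (15).

At level $k+1$, choose one alternative from the defining union in each box. The chosen events $J_{k+1}$ are independent and are determined by weights outside the chosen sub-boxes. We condition on those weights, apply the induction hypothesis and sum over the choices. The result is at most
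$$\big(\tfrac12r_{k+1}^{-24\delta}+r_k^{18\delta}r_k^{-48\delta}\big)^n\le r_{k+1}^{-24\delta n}.$$

For the second claim, first take $k\le k_*$ and assume that $S_k(q)$ lies in an $\ell$-regular disc. The implication then follows from Lemma 6 by induction with Lemma 7. At each step, the grid points nearest to the two dead ends have disjoint boxes inside the parent box, and their discs lie inside the parent disc.

At level $k_*$, either this regularity assumption holds or $J_{k_*}(q)$ occurs. At each higher level, either $J_k(q)$ occurs or Lemma 7 applies. ∎

*Proof of Theorem 1.* By Lemma 8, for $k\ge k_*$ the annulus $2r_k^{1+\delta}\le\|x\|\le2r_{k+1}^{1+\delta}$ contains a $k$-dead end with probability at most $r_k^{-15\delta}$. These probabilities sum to at most $1/4$. So, with probability at least $3/4$, no site outside $B_*=B(0,2r_{k_*}^{1+\delta})$ is a dead end at every level. This remains true if we condition a finite set $K$ to be unmarked, because (15) is unaffected.

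Put $\Phi=g-j/8$. Suppose only finitely many wild types are born. Then all distant sites descend from finitely many mutants. The shape theorem and (10) give $\liminf_{|y|\to\infty}g(y)/\|y\|\ge1$, so $\Phi$ has a global minimizer $x$. For all $y$ and $k$,
$$g(y)\ge g(x)+\tfrac18j(y-x)\ge g(x)+\tfrac18r_k-\tfrac18\|y-x-r_ke_+\|.$$
Since $h_k<1/8\le a_k$, the site $x$ is a dead end at every level.

It remains to keep this minimizer out of $B_*$. As $\tau\ge0$, there is a deterministic $M$ with $\Phi\ge-M$ on $B_*$. In the process without marks, $\tau=T(0,\cdot)$. By (11) and the shape theorem, $\Phi(x_n)\to-\infty$ in that process, where $x_n$ is a site nearest to $ne_+$.

Choose $n$, and then a finite set $K$, so that with probability at least $3/4$ the mark-free process has $\Phi(x_n)<-M$ and reaches $x_n$ before leaving $K$. Given that $K$ is unmarked, this event and the event of the first paragraph occur together with probability at least $1/2$. On their intersection $\Phi$ has no global minimizer, so the wild type survives. Hence $P_s\ge\frac12(1-p)^{|K|}>0$. ∎

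## 5. Conclusion and Outlook

We have bounded the phase boundary of the two-species Eden model near neutrality from both sides. Theorem 2 confirms, for version B, the cusp suggested by the simulations of [3], together with logarithmic fixation above it. Theorem 1 ties the active phase to the fluctuations of ordinary one-species growth. In particular, any fluctuation bound $\chi<1/2$ would prove that a rough front tolerates more mutation than the flat-front law $p_c\propto s^2$ allows. Such a bound is known for rotationally invariant continuum models [16], but we know of no published proof on the lattice.

The closest earlier results are the survival theorems of [7, 8]. They hold in all dimensions $d\ge2$ and give more information on the surviving colony, such as confinement of mutant clusters or a positive wild-type density. Our gain is the range of parameters near $b=1$. The argument of [7] encloses each activated mutation in its own region. Lemma 6 instead tests marks along only two paths per block. This is why $p$ may be almost as large as the inverse length of a block.

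Several tools come from elsewhere. Tolerating one defect per scale is a standard multiscale device [17], and related multiscale schemes appear in [7, 8]. Lemma 5 adapts the monotone coupling of the two-type Richardson model [18]. The functions $V_k$ are inf-convolutions, familiar from Hamilton–Jacobi theory. Changing the weights in a thin corridor goes back to fluctuation bounds for directed paths and geodesics [19, 20, 21], and Amir, Elboim and Kozma [22] recently used an adaptive version for competing species. The skeleton estimate in Step 2 of Proposition 3 follows Kesten [10].

We have not determined $\mu$. We expect the upper bound in (7) to be sharp, so that $\mu=3/2$. The value $1.41$ would then be an effective exponent, arising from a fit over the whole range of $b$. Theorem 1 also selects a favorable growth direction; survival behind a prescribed straight front would require Lemma 4 for that orientation. The extension to version C, the uniqueness of the transition, and the exponents $\beta$, $\nu_\parallel$ and $\nu_\perp$ measured in [3] remain open.
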